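# Zeno control of decoherence with full reservoir memory: an exact solution for the dissipative magneto-oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repeated measurements on a charged oscillator that is placed in a magnetic field and coupled to Ohmic, sub-Ohmic or super-Ohmic reservoirs. We do not expand in the coupling, and we do not reset the reservoir after a measurement. For Fock–Darwin and Schrödinger cat states we obtain the exact probability of surviving any number of measurements. For the ground state, the long-time decay rate reduces to one integral involving a $2\times2$ determinant. We prove that no Fock–Darwin state outlives the ground state, and we bound the error of the usual weak-coupling rate uniformly in time. That rate fails at high temperature $T$, however weak the coupling. For a spectral density proportional to $\omega^se^{-\omega}$, the largest decay rate over all measurement intervals is $[\ln T+(s-2)\ln\ln T]^2/2\pi+O(\ln T)$, whereas the weak-coupling theory predicts growth linear in $T$. As a result, measurements cannot raise the long-time rate above the Markovian one once the temperature exceeds a finite value.

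## I. Introduction

An open quantum system loses its coherence to the environment, and frequent observation is one of the few general ways to interfere with this loss. Measurements can slow the decay, which is the quantum Zeno effect (QZE) [1], or speed it up, which is the anti-Zeno effect (AZE) [2]. Maniscalco, Piilo and Suominen found both effects in quantum Brownian motion [3], and Paavola and Maniscalco compared different reservoirs [4]. Rajesh, Bandyopadhyay and Jayannavar added a magnetic field and showed how the field and the confinement move the QZE–AZE crossover [5]. These works keep only the second order in the coupling. They also write the probability of surviving $N$ measurements as $P_N=P_1^N$, as if the reservoir were reset each time.

Removing this factorization has proved difficult. Chaudhry and Gong did so for pure dephasing, with a sum over $2N$ indices [6]. Zhou *et al.* numerically solved an exact master equation for a qubit in a zero-temperature Lorentzian reservoir, and found that the rate depends on $N$ [7]. The closest exact solution is that of Bellomo *et al.*, who projected a particle coupled to a single field mode onto a Gaussian state and suggested a continuum as an extension [8]. Related results concern nonselective position measurements [9], classical correlated noise [10], and quadratic systems with a reset environment [11]. A recent spectral criterion for the crossover covers finite-dimensional systems with unitary or Markovian evolution [12].

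Here we solve the model of Ref. [5] without either approximation. The main findings are the following.

1. The survival probability of Fock–Darwin and cat states is given exactly by Eqs. (16) and (17), at every temperature, field and stable coupling.
2. The long-time decay rate of the ground state is given by Eq. (19).
3. The rate of Refs. [3–5] is the leading term of the exact one when the noise is weak, with an error bound that holds for all $N$, Eq. (25).
4. For all these states, the long-time rate $\gamma^\psi(\tau)$ at measurement interval $\tau$ satisfies

$$
\sup_{\tau>0}\gamma^\psi(\tau)=\frac1{2\pi}\big[\ln T+(s-2)\ln\ln T\big]^2+O(\ln T),\qquad T\to\infty, \tag{1}
$$

in units of the reservoir cutoff. The maximum lies at $\tau$ of order $1/\ln T$.

Section II describes the system and its exact equation of motion. Section III derives the survival probability. Section IV treats the weak-noise and high-temperature regimes, and Section V discusses the scope of the results.

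## II. The system

We set $\hbar=k_B=m=\omega_{cut}=1$. The confinement frequency $\omega_0$ and the cyclotron frequency $\omega_c$ then equal the parameters $r_0$ and $r_c$ of Ref. [5]. The Hamiltonian is

$$
H=H_S+H_B+\mathbf r\cdot\mathbf f,\qquad H_S=\sum_{j=1,2}\omega_j\big(a_j^\dagger a_j+\tfrac12\big), \tag{2}
$$

with $\omega_{1,2}=\omega'\pm\omega_c/2$ and $\omega'=(\omega_0^2+\omega_c^2/4)^{1/2}$. The eigenstates of $H_S$ are the Fock–Darwin states $|\mathbf n\rangle=|n_1,n_2\rangle$. The forces $f_x,f_y$ are linear in the coordinates of two independent, identical baths of oscillators.

Let $g=1/(2\omega')$, $q=a_1+a_2^\dagger=(r_x-ir_y)/\sqrt{2g}$ and $\Phi=\sqrt{g/2}\,(f_x-if_y)$. The interaction is then $q^\dagger\Phi+q\Phi^\dagger$, including all counter-rotating terms.

### A. Modeling the reservoir

The baths start in the thermal state $\rho_B$, in which

$$
\langle f_x(t)f_x(0)\rangle=\int_0^\infty\! d\omega\,J(\omega)\Big[\coth\frac{\omega}{2T}\cos\omega t-i\sin\omega t\Big],\qquad J(\omega)=\alpha^2\omega^se^{-\omega}. \tag{3}
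$$

The reservoir is sub-Ohmic for $0<s<1$, Ohmic for $s=1$ and super-Ohmic for $s>1$. Our only restriction on the coupling $\alpha>0$ is mechanical stability,

$$
\omega_R^2\equiv\omega_0^2-2\alpha^2\Gamma(s)>0. \tag{4}
$$

This holds for every $\alpha$ if the usual counterterm is included in $\omega_0^2$.

Let $\xi(t)$ be $\Phi$ evolved under $H_B$ alone. Isotropy gives $\langle\xi(t)\xi(t')\rangle=0$. The reservoir therefore enters only through the noise and response kernels

$$
\begin{aligned}
\nu(t)&=\tfrac12\langle\{\xi(t),\xi^\dagger(0)\}\rangle=\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega t},\qquad S(\omega)=\pi gJ(|\omega|)\coth\frac{|\omega|}{2T},\\
\chi(t)&=i[\xi(t),\xi^\dagger(0)]=2g\int_0^\infty d\omega\,J(\omega)\sin\omega t\qquad(t\ge0).
\end{aligned}\tag{5}
$$

We put $\chi(t)=0$ for $t<0$. A subscript $0$ on a noise-dependent quantity denotes its value at $T=0$, and a subscript "th" denotes the thermal remainder. Thus $S_{\rm th}=2\pi gJ(|\omega|)/(e^{|\omega|/T}-1)$. Both $\nu_0$ and $\chi$ are integrable, since they are proportional to the real and imaginary parts of $(1-it)^{-s-1}$.

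Throughout, $C$ and $c$ denote positive constants independent of $N$, $\tau$ and $T$. Unless stated otherwise, they may depend on $\alpha,s,\omega_0,\omega_c$ and on the measured state.

### B. Exact non-Markovian equation of motion

Write $v=(a_1,a_2^\dagger)^{\mathsf T}$, $\Omega=\mathrm{diag}(\omega_1,-\omega_2)$ and $\mathbf e_\pm=(1,\pm1)^{\mathsf T}$, so that $q=\mathbf e_+^\dagger v$. The Heisenberg equations take the Langevin form [13]

$$
\dot v=-i\Omega v-i\mathbf e_-\Phi,\qquad \Phi(t)=\xi(t)-\int_0^t\chi(t-t')q(t')\,dt'. \tag{6}
$$

Let $G(t)$ be the $2\times2$ solution for $\xi=0$, with $G(0)=1$ and $G(t)=0$ for $t<0$. Then

$$
v(t)=G(t)v(0)+\zeta(t),\qquad \zeta(t)=-i\int_0^tG(t-t')\mathbf e_-\,\xi(t')\,dt'. \tag{7}
$$

With the convention $\hat G(\omega)=\int G(t)e^{i\omega t}dt$,

$$
\hat G=i\big[\omega-\Omega+\hat\chi\,\mathbf e_-\mathbf e_+^\dagger\big]^{-1},\qquad h(\omega)\equiv-i\hat G\mathbf e_-=\frac1{D(\omega)}\begin{pmatrix}\omega+\omega_2\\ \omega_1-\omega\end{pmatrix}, \tag{8}
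$$

where $D(\omega)=\omega^2-\omega_c\omega-\omega_0^2+\hat\chi(\omega)/g$.

The function $D$ has no zero in the closed upper half plane. At the origin $D=-\omega_R^2$, and for real $\omega\ne0$ we have $|\mathrm{Im}\,D|=\pi J(|\omega|)>0$. For $\mathrm{Im}\,\omega>0$, the expression

$$
\frac{D(\omega)}{\omega}=\omega-\omega_c-\frac{\omega_R^2}{\omega}+\int_0^\infty\frac{J(u)}{u}\Big(\frac1{u-\omega}-\frac1{u+\omega}\Big)du
$$

has a positive imaginary part.

A linear Volterra integrodifferential system with an integrable kernel has an integrable fundamental solution if its characteristic determinant has no zero in this half plane [14]. Hence $G$ is integrable. By Eq. (6), so are $\dot G$ and $\ddot G$ on $t>0$. Comparing a sum with an integral gives

$$
\sup_t\sum_{k\in\mathbb Z}\|G(t+k\tau)\|\le C(1+1/\tau). \tag{9}
$$

## III. Decoherence control: exact survival probability

The oscillator is prepared in a state $\psi$. At times $\tau,2\tau,\dots,N\tau$ we test whether it is still in that state. With $\Pi=|\psi\rangle\langle\psi|$, the probability that every test succeeds and the effective decay rate are

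$$
P_N^\psi=\mathrm{Tr}\big[(\Pi e^{-iH\tau})^N(\Pi\otimes\rho_B)(e^{iH\tau}\Pi)^N\big],\qquad \gamma_N^\psi(\tau)=-\frac{\ln P_N^\psi}{N\tau}. \tag{10}
$$

This is the probability that the product $P_1^N$ approximates. We write $\gamma^\psi(\tau)$ for any limit point of $\gamma_N^\psi(\tau)$ as $N\to\infty$, so every statement about $\gamma^\psi$ holds for both the upper and the lower limit. The superscript g denotes the ground state $|0,0\rangle$.

We allow $\psi$ to be any finite superposition of displaced Fock–Darwin states. This class contains every $|n_1,n_2\rangle$ and every normalized cat state $|\alpha_1,\alpha_2\rangle+|-\alpha_1,-\alpha_2\rangle$.

### A. Fock–Darwin and cat states

Following a standard device for multi-time processes [15], we replace each test by an exchange of the oscillator with an auxiliary copy prepared in $\psi$. Since $\langle\psi|\mathrm{SWAP}|\psi\rangle_{\rm aux}=\Pi$, the quantity $P_N^\psi$ is the probability of finding all $N$ copies in $\psi$ at the end. The exchanges keep the equations of motion linear.

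Let the input $v_k$ and the output $u_k$ be the values of $v$ at the start and the end of the $k$th interval, and put $G_k=G(k\tau)$. At time $m\tau$ the variable $v$ jumps by $v_{m+1}-u_m$. Therefore

$$
u_k=G_kv_1+\zeta(k\tau)+\sum_{m=1}^{k-1}G_{k-m}(v_{m+1}-u_m).
$$

In terms of block lower-triangular $2N\times2N$ matrices,

$$
Lu=Kv+\zeta,\qquad L_{km}=G_{k-m},\quad K_{km}=G_{k-m+1}\quad(m\le k). \tag{11}
$$

Let $\Sigma_{km}$ be the symmetrized covariance of $\zeta(k\tau)$ and $\zeta(m\tau)$, which Eqs. (5) and (7) give explicitly. Define

$$
\begin{gathered}
F=L^{-1}K,\qquad Y=L^{-1}\Sigma(L^{-1})^\dagger,\qquad E=(1,\,-F),\\
Q=\tfrac12EE^\dagger+Y,\qquad A=1-E^\dagger Q^{-1}E.
\end{gathered}\tag{12}
$$

Here $E$ is $2N\times4N$ and $A$ is $4N\times4N$. We have $Q\ge\frac12$. Moreover $Q\ge\frac12EE^\dagger$, which implies $-1\le A\le1$. Since $\det L=1$,

$$
\det Q=\det M,\qquad M=LQL^\dagger=\Sigma+\tfrac12(LL^\dagger+KK^\dagger). \tag{13}
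$$

To handle non-Gaussian states, write

$$
\Pi=\int d\mu(x,y)\,\varrho(x,y),\qquad \varrho(x,y)=e^{x_1a_1^\dagger+y_2a_2^\dagger}|0,0\rangle\langle0,0|e^{y_1a_1+x_2a_2}. \tag{14}
$$

For our class of states, $\mu$ can be taken to be a complex measure with compact support. It consists of point masses for a cat state. Excited states require derivatives of $\varrho$, which Cauchy's formula turns into contour integrals. For $x,y,\beta,\beta'\in\mathbb C^{4N}$, with outputs listed before inputs, define

$$
Z(A,\beta,\beta')=\int d\mu^{\otimes2N}(x,y)\,\exp\big(y\cdot Ax+y\cdot\beta+\beta'\cdot x\big). \tag{15}
$$

The dot denotes the bilinear product.

When $y=\bar x$, the operator $\varrho$ is $e^{|x|^2}$ times the coherent state with $\langle v\rangle=x$ and covariance $\frac12$. Coherent inputs with means $x^{\rm in}$ give a Gaussian output with mean $Fx^{\rm in}$ and covariance $\frac12FF^\dagger+Y$. For later use, displace this output by a vector $\delta$. Integrating the product of Wigner functions, we find that its overlap with the coherent state $x^{\rm out}$ is

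$$
\frac{\exp[-(Ex-\delta)^\dagger Q^{-1}(Ex-\delta)]}{\det Q},\qquad x=(x^{\rm out},x^{\rm in}).
$$

An entire function of $(x,y)$ is determined by its values at $y=\bar x$. We may therefore multiply by $e^{|x|^2}$, replace $\bar x$ by $y$, and integrate over $\mu$:

$$
P_N^\psi(\delta)=\frac{e^{-\delta^\dagger Q^{-1}\delta}}{\det Q}\,Z(A,\beta,\bar\beta),\qquad \beta=E^\dagger Q^{-1}\delta. \tag{16}
$$

Setting $\delta=0$ gives the exact survival probability. For a Fock–Darwin state, taking the derivatives yields

$$
\boxed{\,P_N^{\mathbf n}=\frac{\mathrm{per}\,A[\mathbf n]}{(n_1!\,n_2!)^{2N}\det M},\qquad P_N^{\rm g}=\frac1{\det M}.\,} \tag{17}
$$

Here per is the permanent, and $A[\mathbf n]$ repeats $n_j$ times each row and column that belongs to mode $j$. Permanents arise in the same way in photon counting on thermal light [16].

The ratio $P_N^{\mathbf n}/P_N^{\rm g}$ is the expectation of a tensor power of $A$ in a normalized occupation-number vector. It is at most one because $\|A\|\le1$. For general $\psi$, the compact support of $\mu$ gives $|Z(A,0,0)|\le C^N$. Thus

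$$
P_N^{\mathbf n}\le P_N^{\rm g},\qquad \gamma_N^\psi\ge\gamma_N^{\rm g}-C/\tau. \tag{18}
$$

The ground state is therefore the best protected Fock–Darwin state for all parameter values.

### B. Decay rate of the ground state

If $\mathsf S$ is the block shift matrix, then $L-1=K\mathsf S$. Hence $KK^\dagger\ge(L-1)(L-1)^\dagger$, and

$$
M\ge(L-\tfrac12)(L-\tfrac12)^\dagger+\tfrac14\ge\tfrac14 .
$$

Regard $\xi$ as a classical Gaussian process with covariance $\nu$. Let $w_m,w_m'$ be independent complex white noises of variance $\frac12$. Then $M$ is the covariance matrix of the sequence

$$
\zeta(k\tau)+\sum_{m=1}^k\big(G_{k-m}w_m+G_{k-m+1}w'_m\big),\qquad k=1,\dots,N.
$$

Extending this sum and the integral in Eq. (7) to $-\infty$ gives a stationary sequence, with covariance matrix $M^{\rm st}$. By Eq. (9) and the integrability of $G$, the mean square difference between the $k$th terms tends to zero as $k\to\infty$.

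The Cauchy–Schwarz inequality then gives $\|M-M^{\rm st}\|_{\rm tr}=o(N)$ in trace norm. The spectral density of the stationary sequence, displayed below, is also at least $\frac14$. Therefore

$$
|\ln\det M-\ln\det M^{\rm st}|\le4\|M-M^{\rm st}\|_{\rm tr}=o(N).
$$

The matrix Szegő theorem [17] applies to any integrable spectral density $\hat M$ that is bounded below by a positive constant. It states that $N^{-1}\ln\det M^{\rm st}$ tends to the average of $\ln\det\hat M$ over one period. The limiting rate thus exists and equals

$$
\boxed{\;\begin{aligned}
\gamma^{\rm g}(\tau)&=\int_{-\pi/\tau}^{\pi/\tau}\frac{d\omega}{2\pi}\,\ln\det\hat M(\omega),\\
\hat M(\omega)&=\frac14+R(\omega)R(\omega)^\dagger+\frac1\tau\sum_{m\in\mathbb Z}\big(S\,hh^\dagger\big)\Big(\omega+\frac{2\pi m}\tau\Big),
\end{aligned}\;} \tag{19}
$$

where $R(\omega)=\frac12+\sum_{k\ge1}G_ke^{ik\omega\tau}$. Poisson summation gives $R=\tau^{-1}\sum_m\hat G(\omega+2\pi m/\tau)$, summed symmetrically. Every ingredient is therefore explicit in Eqs. (5) and (8). Equation (19) holds for all $\tau$, $T$, $s$ and $\omega_c$, and for every coupling allowed by Eq. (4).

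## IV. Decoherence control: Zeno and anti-Zeno regimes

### A. Expansion uniform in the number of measurements

We first derive two estimates whose constants depend only on $\psi$. Let $\|\cdot\|_*$ denote the largest absolute row or column sum of a matrix. This norm is submultiplicative. We measure the noise strength by

$$
\epsilon=\tau\int_{-\infty}^\infty\big(|\nu(t)|+|\chi(t)|\big)\,dt .
$$

The first estimate concerns $F$ and $Y$. Integrating the first of Eqs. (6) within each interval gives

$$
q=\mathcal Iv+\mathcal D\Phi,\qquad u=Uv+\mathcal X\Phi,
$$

where $U$ acts as $e^{-i\Omega\tau}$ on each input. For $(k-1)\tau<t'<t<k\tau$, the kernels are

$$
\mathcal I(t,k)=\mathbf e_+^\dagger e^{-i\Omega[t-(k-1)\tau]},\quad \mathcal D(t,t')=-i\mathbf e_+^\dagger e^{-i\Omega(t-t')}\mathbf e_-,\quad \mathcal X(k,t)=-ie^{-i\Omega(k\tau-t)}\mathbf e_- ,
$$

and they vanish otherwise. Treat $\chi$ and $\nu$ as convolution operators on $[0,N\tau]$. Eliminating $\Phi=\xi-\chi q$ gives

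$$
F=U-\tilde{\mathcal X}\chi\mathcal I,\qquad Y=\tilde{\mathcal X}\nu\tilde{\mathcal X}^\dagger,\qquad \tilde{\mathcal X}=\mathcal X(1+\chi\mathcal D)^{-1}. \tag{20}
$$

The operator norms induced by the $1$-norm and the $\infty$-norm are at most $(2,\tau)$ for $\mathcal X$, $(\tau,2)$ for $\mathcal I$, and $(2\tau,2\tau)$ for $\mathcal D$. If $\tau\int|\chi|\le\frac14$, the Neumann series in Eq. (20) converges, and the squared $2$-norm of $\tilde{\mathcal X}$ is at most $8\tau$. For sufficiently small $\epsilon$,

$$
\|F-U\|_*,\ \|Y\|_*,\ \|Q-1\|_*,\ \|A-A_{\rm f}\|_*\le C\epsilon,\qquad A_{\rm f}=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix}. \tag{21}
$$

Replacing $\tilde{\mathcal X}$ by $\mathcal X$ changes $F$ and $Y$ by $O(\epsilon^2)$ in this norm.

The second estimate concerns $Z$ and uses the polymer method of Gruber and Kunz [18]. Group the integration variables of the $k$th input and the $k$th output into one site $k$. Let $A_*$ be either $A_{\rm f}$ or the identity. Neither couples different sites, and $Z(A_*,0,0)=p^N$. Here $p=|\langle\psi|e^{-iH_S\tau}|\psi\rangle|^2$ in the first case and $p=1$ in the second.

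Assume $p\ge\frac12$. On each site, $p^{-1}e^{y\cdot A_*x}\mu\otimes\mu$ is a measure of total mass one. Its total variation is at most a constant $V\ge1$.

Put $A=A_*+W$ and $z=(W,\beta,\beta')$, with $\|z\|=\max(\|W\|_*,\|\beta\|_\infty,\|\beta'\|_\infty)$. The rest of the exponent in Eq. (15) is a sum of terms $\phi_b$, where a bond $b$ is a site or a pair of sites. Let $\eta_b=4V^2\sup|e^{\phi_b}-1|$. Since $\mu$ has compact support, there is an $r>0$ such that

$$
\sum_{b\ni k}\eta_b\le\tfrac14\quad\text{for every site }k,\text{ whenever }\|z\|\le4r .
$$

Consider the connected sets of at most $m$ bonds that touch a given site, together with the empty set. Let $\sigma_m$ be the sum of $\prod_b\eta_b$ over these sets, maximized over the site. Each set is specified by its bonds at that site and by a possibly empty connected set attached to the other end of each such bond. Hence

$$
\sigma_m\le\max_k\prod_{b\ni k}(1+\eta_b\sigma_{m-1})\le e^{\sigma_{m-1}/4}.
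$$

Since $\sigma_0=1$ and $e^{3/8}<\frac32$, we have $\sigma_m\le\frac32$ for all $m$.

For a set $\Lambda$ of sites, let $\Xi_\Lambda$ be the integral of $\prod_{b\subset\Lambda}e^{\phi_b}$ over the site measures. Thus $Z=p^N\Xi_{\{1,\dots,N\}}$. Expand the product in the quantities $e^{\phi_b}-1$ and separate the connected component $\mathcal E$ that touches $k\in\Lambda$:

$$
\Xi_\Lambda=\Xi_{\Lambda\setminus k}+\sum_{\mathcal E\neq\emptyset}\Xi_{\Lambda\setminus X(\mathcal E)}\int\prod_{b\in\mathcal E}(e^{\phi_b}-1). \tag{22}
$$

Here $X(\mathcal E)$ is the set of sites touched by $\mathcal E$, so $|X(\mathcal E)|\le2|\mathcal E|$.

Induction on $|\Lambda|$ now gives $|\Xi_\Lambda/\Xi_{\Lambda\setminus k}-1|\le\frac12$. By the induction hypothesis, removing a further site increases $|\Xi|$ by at most a factor of 2. Each term of the sum, divided by $\Xi_{\Lambda\setminus k}$, is then at most $\prod_b\eta_b$ in modulus. These products add up to at most $\frac12$.

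It follows that $\ln Z$ is analytic for $\|z\|<4r$. Each entry of $z$ is absent from $\Xi_{\Lambda\setminus k}$ for some $k$, and $|\ln(\Xi_\Lambda/\Xi_{\Lambda\setminus k})|\le\ln2$. Cauchy's estimate therefore bounds every first partial derivative of $\ln Z$ by $C$ for $\|z\|\le2r$. A second Cauchy estimate, for $\|z\|\le r$, bounds its derivative in any direction $z'$ by $C\|z'\|$.

In particular, the Hessian in $(\beta,\beta')$ is symmetric with bounded absolute row sums, so its operator norm is at most $C$. Also, the absolute values of the entries of $W$ add up to at most $4N\|W\|_*$. Taylor's theorem gives, for $\|z\|\le r$,

$$
\ln Z(A_*+W,0,0)=N\ln p+\mathcal L(W)+O(N\|W\|_*^2), \tag{23}
$$

$$
|Z(A,\beta,\bar\beta)\,Z(A,-\beta,-\bar\beta)|\ge|Z(A,0,0)|^2\,e^{-C|\beta|^2}. \tag{24}
$$

Here $\mathcal L$ is linear, $|\mathcal L(W)|\le CN\|W\|_*$, and $|\beta|$ is the Euclidean norm.

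### B. The weak-noise case $\epsilon\ll1$

Take a Fock–Darwin state, for which $p=1$. Introduce the usual diffusion and dissipation coefficients,

$$
\Delta_j(t)=2\int_0^t\nu(t')\cos\omega_jt'\,dt',\qquad \Gamma_j(t)=\int_0^t\chi(t')\sin\omega_jt'\,dt' .
$$

By Eq. (20), the diagonal entries for mode $j$ in each interval are, up to $O(\epsilon^2)$,

$$
\begin{aligned}
Y_{jj}&=\int_0^\tau\Delta_j\,dt,& \mathrm{Re}(FU^\dagger)_{jj}&=1-\int_0^\tau\Gamma_j\,dt,\\
Q_{jj}&=1+\int_0^\tau(\Delta_j-\Gamma_j)\,dt,\quad& \mathrm{Re}(Q^{-1}FU^\dagger)_{jj}&=1-\int_0^\tau\Delta_j\,dt .
\end{aligned}
$$

A permutation of columns makes $A_{\rm f}[\mathbf n]$ block diagonal, and no term of a permanent contains exactly one entry from outside these blocks. Each interval therefore contributes $\sum_j2n_j[\mathrm{Re}(Q^{-1}FU^\dagger)_{jj}-1]$ to $\mathcal L(W)$. In addition, $\ln\det Q=\mathrm{Tr}(Q-1)+O(N\epsilon^2)$. Equations (17) and (23) give, for $\epsilon\le c$ and every $N$,

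$$
|\gamma_N^{\mathbf n}-\gamma^Z|\le\frac{C\epsilon^2}{\tau},\qquad \gamma^Z=\frac1\tau\sum_{j=1,2}\int_0^\tau\big[(2n_j+1)\Delta_j(t)-\Gamma_j(t)\big]dt. \tag{25}
$$

The constants depend only on $n_1$ and $n_2$.

The quantity $\gamma^Z$ is the rate of Refs. [3–5], summed over the two modes. Since $\epsilon\propto\alpha^2/\omega'$, the error is $O(\alpha^4)$ at weak coupling. At strong field it is $O(\omega_c^{-2})$ for any stable coupling.

The parameter $\epsilon$ is finite at $T=0$, and at every temperature if $s\ge1$. It is infinite for a sub-Ohmic reservoir at $T>0$, where $S$ is unbounded. The remaining results do not require it to be finite.

### C. The high-temperature case: short intervals

Return to a general $\psi$. Choose $\tau_0\le1$ so that, for $\tau\le\tau_0$, we have $p\ge\frac12$ and the estimates of Sec. IV A apply to the *zero-temperature* matrices. This is possible because $\epsilon_0\propto\tau$ and $p\ge1-\tau^2\mathrm{Var}_\psi H_S$. For such $\tau$,

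$$
\ln\det Q_0\le CN\tau,\qquad Z(A_0,0,0)\ge e^{-CN\tau}.
$$

Temperature enters only through $Q=Q_0+Y_{\rm th}$. It thus amounts to a classical Gaussian displacement $\delta$ of the outputs, with covariance $Y_{\rm th}$. Average the zero-temperature form of Eq. (16) over $\delta$, and absorb the factor $e^{-\delta^\dagger Q_0^{-1}\delta}$ into the Gaussian weight. The result is

$$
\frac{P_N^\psi}{P_N^{\rm g}}=\mathbb E\,Z(A_0,\beta,\bar\beta),\qquad \mathbb E\,\beta\beta^\dagger=B\equiv E^\dagger(Q_0^{-1}-Q^{-1})E, \tag{26}
$$

where $\beta$ is a centered complex Gaussian vector. The integrand is nonnegative because Eq. (16) is a probability.

Let $\lambda_i$ be the eigenvalues of $Q_0^{-1/2}Y_{\rm th}Q_0^{-1/2}$. Since $EE^\dagger\le2Q_0$, we have $\|B\|\le2$ and $\mathrm{Tr}\,B\le2\sum_i\lambda_i/(1+\lambda_i)$.

Symmetrize Eq. (26) under $\beta\to-\beta$, and use the inequality of arithmetic and geometric means together with Eq. (24). The average is then at least $Z(A_0,0,0)\,\mathbb E\prod_l\varphi(X_l)$. Here the $X_l$ are the real and imaginary parts of the entries of $\beta$. The function $\varphi(X)$ equals $e^{-CX^2}$ for $|X|\le r/2$ and vanishes otherwise.

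Šidák's inequality [19] states that every centered Gaussian vector satisfies

$$
\Pr(|X_l|\le t_l\text{ for all }l)\ge\prod_l\Pr(|X_l|\le t_l).
$$

Since $\varphi$ is a mixture of indicator functions of symmetric intervals, $\mathbb E\prod_l\varphi(X_l)\ge\prod_l\mathbb E\varphi(X_l)$. Each factor is at least $\exp(-C\,\mathbb EX_l^2)$. For small variances this follows from $\varphi(X)\ge1-CX^2$. For the others it follows because all variances are at most 2. Hence

$$
\ln\frac{P_N^{\rm g}}{P_N^\psi}\le CN\tau+C\sum_i\frac{\lambda_i}{1+\lambda_i},\qquad -\ln P_N^{\rm g}\le CN\tau+\sum_i\ln(1+\lambda_i). \tag{27}
$$

By Eq. (20) and the min–max principle, $\lambda_i\le16\tau\vartheta_i$. Here the $\vartheta_i$ are the eigenvalues of convolution with $\nu_{\rm th}$ on $[0,N\tau]$, and both sequences are in decreasing order. The continuous Szegő theorem [20] states that

$$
\frac1{N\tau}\sum_if(\vartheta_i)\to\int\frac{d\omega}{2\pi}f\big(S_{\rm th}(\omega)\big)
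$$

for a bounded integrable spectrum and a Lipschitz function $f$ with $f(0)=0$. It extends to the unbounded sub-Ohmic spectrum by truncation, because the part removed has arbitrarily small trace per unit time. For $\tau\le\tau_0$ we obtain

$$
\gamma^\psi\le\gamma^{\rm g}+C+C\int\frac{\tau S_{\rm th}}{1+\tau S_{\rm th}}\,d\omega,\qquad \gamma^{\rm g}\le C+\int\frac{d\omega}{2\pi}\ln(1+16\tau S_{\rm th}). \tag{28}
$$

A matching lower bound follows from Eq. (19). Let $\tau\le1$ and $|\omega|\le\pi/\tau$. Equation (9) gives $\|R\|\le C/\tau$, and summation by parts gives $\|R\|\le C/|\omega\tau|$. At $T=0$ the last term of $\hat M$ is at most $Ce^{-|\omega|/4}/\tau$. Thus

$$
\|\hat M_0(\omega)\|\le\frac{C}{\tau^2(1+\omega^2)}.
$$

Since $\hat\chi$ is bounded, Eq. (8) gives $|h|^2\ge c/(1+\omega^2)$. It follows that $h^\dagger\hat M_0^{-1}h\ge c\tau^2$. Keeping only the $m=0$ thermal term in $\hat M$ yields $\det\hat M\ge(1+c\tau S_{\rm th})\det\hat M_0$. The zero-temperature rate is nonnegative, so

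$$
\gamma^{\rm g}\ge\int_{-\pi/\tau}^{\pi/\tau}\frac{d\omega}{2\pi}\ln(1+c\tau S_{\rm th}). \tag{29}
$$

It remains to evaluate the integrals. Put $\ell=\ln(\tau T)$ and $\ell'=\ell+(s-1)\ln\ell$, and suppose $\ell\ge2$. For all $\omega$ we have $\tau S_{\rm th}\le Ce^{\ell}|\omega|^{s-1}e^{-|\omega|}$. The reverse inequality, with a constant $c$, holds for $|\omega|\le T$. This range includes $|\omega|\le2\ell$. Write

$$
e^\ell|\omega|^{s-1}e^{-|\omega|}=\exp\big[\ell'-|\omega|+(s-1)\ln(|\omega|/\ell)\big].
$$

The function $\ln(1+e^x)$ has slope at most one. On $|\omega|\le2\ell$, dropping the last term of the exponent or a constant prefactor therefore changes the integral by $O(\ell)$. The range $|\omega|>2\ell$ contributes $O(1)$. For any fixed $a>0$, whether or not that range is included,

$$
\int\frac{d\omega}{2\pi}\ln(1+a\tau S_{\rm th})=\frac{\ell'^2}{2\pi}+O(\ell),\qquad \int\frac{\tau S_{\rm th}}{1+\tau S_{\rm th}}\,d\omega=O(\ell). \tag{30}
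$$

Equations (18) and (28)–(30) now give, for every Fock–Darwin state,

$$
\boxed{\;\gamma^{\mathbf n}(\tau)=\frac1{2\pi}\big[\ell+(s-1)\ln\ell\big]^2+O(\ell),\qquad \ell\ge2,\quad \tau\le\min\Big(\tau_0,\frac\pi{2\ell}\Big).\;} \tag{31}
$$

The upper bound in Eq. (31) holds for every $\psi$ and all $\tau\le\tau_0$ with $\ell\ge2$. For cat states and the other states of our class, the lower bound holds in the stated range with an additional error $O(1/\tau)$. For $\ell\le2$, Eq. (28) gives $\gamma^\psi\le C$.

### D. The high-temperature case: long intervals

We next show that, for large $T$,

$$
\gamma^\psi(\tau)\le\frac2\tau\ln(CT)+C\ln T\qquad(\tau\ge1/T). \tag{32}
$$

In this range the diagonal entries of $M$ are at most $CT$, by Eq. (9) and $\nu(0)\le CT$. Hadamard's inequality gives $\gamma^{\rm g}\le(2/\tau)\ln(CT)$. Together with Eqs. (28) and (30), this proves Eq. (32) for $\tau\le\tau_0$.

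For $\tau\ge\tau_0$ we first prove that $\Sigma_{\rm th}\ge cT$, uniformly in $N$ and $\tau$. Let $S_1$ be the minimum of 1 and the value of $S_{\rm th}$ at $T=1$. Then $S_{\rm th}\ge TS_1$ for $T\ge1$. For a unit vector $d=(d_1,\dots,d_N)$, define

$$
f(t)=\sum_kd_k^\dagger G(k\tau-t)\mathbf e_- ,
$$

and let $f_\pm$ be its restrictions to $\pm t>0$. By Eq. (7), $d^\dagger\Sigma_{\rm th}d\ge T\int S_1|\hat f_+|^2d\omega/2\pi$.

The unrestricted function satisfies $\int S_1|\hat f|^2d\omega\ge c$. Indeed, this quadratic form in $d$ has the spectral density $\tau^{-1}\sum_m(S_1hh^\dagger)(\omega+2\pi m/\tau)$. That matrix is continuous in $(\omega,\tau)$, and it is positive definite because the vectors $h$ at different frequencies are not parallel. As $\tau\to\infty$, it converges uniformly to a positive definite integral.

Suppose that $\int S_1|\hat f_+|^2d\omega\to0$ along a sequence of pairs $(d,\tau)$. Pass to a subsequence in which $d$ converges weakly and $\tau$ converges in $[\tau_0,\infty]$. By Eq. (9) and the Cauchy–Schwarz inequality, $f$ is bounded in $L^2$. Moreover, the terms with $k\tau>t_1+t_2$ contribute at most $C(\int_{t_2}^\infty\|G\|\,dt)^{1/2}$ to its $L^2$ norm on $t<t_1$.

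If the limit of $\tau$ is finite, $f_+$ converges weakly to the function built from the limiting pair. That function must vanish, because $S_1>0$ almost everywhere. The jumps of the function and of its derivative at $k\tau$ then give $d_k^\dagger\mathbf e_-=d_k^\dagger\Omega\mathbf e_-=0$. The vectors $\mathbf e_-$ and $\Omega\mathbf e_-$ are independent, so the weak limit of $d$ is zero.

Thus either $d\to0$ weakly or $\tau\to\infty$. In both cases the tail bound with $t_1=0$ gives $f_-\to0$ in $L^2$. Then $\int S_1|\hat f|^2d\omega\to0$, a contradiction. This proves $\Sigma_{\rm th}\ge cT$.

For $\tau\ge\tau_0$, the norms $\|L\|_*$, $\|K\|_*$ and $\|M_0\|$ are bounded, by Eq. (9) and the boundedness of $S_0$. Fix a large constant $\kappa\ge2\|M_0\|$ and put $\Sigma'=\kappa-M_0$. For large $T$ we have $\kappa/2\le\Sigma'\le\Sigma_{\rm th}$. The Gaussian density with covariance $\Sigma_{\rm th}$ is then everywhere at least $\det\Sigma'/\det\Sigma_{\rm th}$ times the density with covariance $\Sigma'$.

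Replacing $\Sigma_{\rm th}$ by $\Sigma'$ turns $M$ into $\kappa$ times the identity. Averaging the nonnegative probability (16) over the displacement therefore gives

$$
P_N^\psi\ge\frac{\det\Sigma'}{\det\Sigma_{\rm th}}\,\kappa^{-2N}Z(A',0,0),\qquad A'=1-\kappa^{-1}(L,-K)^\dagger(L,-K).
$$

For large $\kappa$, Eq. (23) with $A_*=1$ gives $Z(A',0,0)\ge e^{-CN}$. Hadamard's inequality gives $\det\Sigma_{\rm th}\le(CT)^{2N}$. Hence $P_N^\psi\ge(CT)^{-2N}$, which completes the proof of Eq. (32).

### E. The crossover with and without reservoir memory

We can now locate the largest rate. At $\tau=1/\ln T$ we have $\ell'=\ln T+(s-2)\ln\ln T+o(1)$, and the additional error $O(1/\tau)$ is only $O(\ln T)$. By Eq. (31), the rate at this interval equals the right side of Eq. (1) for every $\psi$.

For $\tau\le13/\ln T$, the upper bound in Eq. (31) exceeds this value by at most $O(\ln T)$. For $\tau\ge13/\ln T$, Eq. (32) gives at most $\frac2{13}\ln^2T+O(\ln T)$, which is smaller because $13>4\pi$. **This proves Eq. (1).**

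For $\tau\le c/\ln T$, the upper bound is lower by $\pi^{-1}|\ln c|\ln T$ to leading order. When $c$ is small, this exceeds the error terms. The maximum therefore lies in the window $c\le\tau\ln T\le13$.

To see the role of memory, fix $N$ and let $T\to\infty$ with $\theta=2\tau^2\nu(0)$ held constant. Here $\nu(0)\simeq2g\alpha^2\Gamma(s)T$. The kernel $\nu(t)/\nu(0)$ tends to one on the whole experiment, and $F\to1$. By Eq. (20), $Y$ tends to a rank-one matrix of trace $\theta$. Thus

$$
P_N^{\rm g}\to\frac1{1+N\theta},\qquad\text{whereas}\qquad (P_1^{\rm g})^N\to\frac1{(1+\theta)^N}. \tag{33}
$$

These results change the high-temperature picture of Refs. [3–5] in four ways.

*The factorization fails.* By Eqs. (18) and (33), a reservoir that is reset every $\tau=T^{-1/2}$ gives any Fock–Darwin state a rate of at least $c\sqrt T$. The exact long-time rate at that interval is asymptotic to $(\ln T)^2/8\pi$. The failure persists for $T^{-1}\ll\tau\ll T^{-1/2}$, although each single interval is then perturbative. There $\gamma^Z\simeq4(n_1+n_2+1)g\alpha^2\Gamma(s)\,\tau T$, while the exact rate is asymptotic to $\ln^2(\tau T)/2\pi$.

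*The AZE disappears.* Those works define the AZE by a rate larger than the Markovian value

$$
\gamma_M=\sum_j\big[(2n_j+1)S(\omega_j)-\pi gJ(\omega_j)\big].
$$

Their ratio $\gamma^Z/\gamma_M$ becomes independent of $T$ at high temperature. Equation (1) instead gives $\sup_\tau\gamma^{\mathbf n}/\gamma_M=O(\ln^2T/T)$. For every state $\mathbf n$, field and reservoir, there is a temperature above which no interval produces an AZE in this sense.

*The ranking of the reservoirs changes.* Among $s=\frac12,1,3$, the factor $\Gamma(s)$ in the short-interval form of $\gamma^Z$ favors the Ohmic reservoir. In Eq. (1), raising $s$ by $\Delta s$ adds $\pi^{-1}\Delta s\,\ln T\ln\ln T$, which dominates the remainder. At sufficiently high temperature the sub-Ohmic reservoir has the smallest maximal rate.

*The field loses its influence.* The field, the confinement, the coupling and the state enter Eq. (1) only through the remainder.

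Equations (28) and (29) suggest a physical interpretation. Survival selects histories in which the thermal force is small, and a slowly varying force then stays small over many intervals. Each noisy frequency costs only the logarithm of its strength, and the noisy band has width proportional to $\ln(\tau T)$. A similar squared logarithm is known for small deviations of smooth classical Gaussian processes [21].

### F. A possible experiment

High-temperature reservoirs for trapped ions can be produced with noisy electric fields [22]. The simplest test of the present theory is Eq. (33). It needs only a measurement that distinguishes the motional ground state from the excited states without disturbing the former. The noise must run continuously, with a correlation time much longer than $N\tau$.

For $\theta=1$ and four measurements, Eq. (33) predicts a survival probability of $1/5$, against $1/16$ from the factorized formula. Equation (17) supplies the corrections for finite interval, field and bandwidth.

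## V. Discussion

We have obtained the survival probability of the repeatedly measured magneto-oscillator with the counter-rotating terms, the back-action on the reservoir and the reservoir memory all retained. The solution covers Fock–Darwin and cat states at every stable coupling, and it gives the ground-state rate in closed form. It confirms the weak-coupling rate for arbitrarily long measurement sequences when $\epsilon$ is small. At high temperature it replaces that rate by the squared-logarithm laws (1) and (31).

The scope of these results has limits. We have computed the probability that all measurements succeed. The final population after unread measurements also counts returns to the initial state and is a different quantity. Equation (1) describes the long-time tail of a probability that is already small, and its squared logarithm depends on the exponential cutoff in Eq. (3). Finally, we have proved that $\gamma_N^\psi$ converges only for the ground state. For the other states our estimates hold for all limit points, and a closed formula like Eq. (19) remains to be found.
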